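\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\begin{document}

\subjclass[2020]{14M20, 14N07, 15A18, 15A72}
\title[The product of the singular values of a binary tensor]{A short proof of the product formula for the singular values of a binary tensor}
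\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sodomaco expressed the squared product of the singular values of a partially symmetric binary tensor as a product of powers of discriminants. We give a short proof of this formula. In suitable coordinates, the pairs formed by a tensor and one of its singular vector tuples are cut out by binomials, and the squared singular value is a Laurent monomial. Its orders of vanishing are the exponents in the formula, which then follows by taking a norm. The same computation gives the number of singular values and the two extreme coefficients of the Euclidean Distance polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^2$ carry the quadratic form $q(x)=x_0^2+x_1^2$, and let $\mu=(\mu_1,\ldots,\mu_s)$ be a partition of an integer $d\ge1$. The {\em $\mu$-symmetric binary tensors} are the elements of $S^\mu V=S^{\mu_1}V\otimes\cdots\otimes S^{\mu_s}V$. The bilinear form $\widetilde q$ induced by $q$ identifies this space with its dual. Thus a tensor $t$ is the same thing as a form of multidegree $\mu$ in $s$ vectors $x_j\in V$, namely
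\[
t(x)\coloneqq\widetilde q(t,x_1^{\mu_1}\otimes\cdots\otimes x_s^{\mu_s}).
\]
Following Lim \cite{Lim} and Qi \cite{Q}, we call $x=(x_1,\ldots,x_s)$ a {\em singular vector tuple} of $t$, with {\em singular value} $\sigma\in\C$, if
\begin{equation}\label{eq: singular}
q(x_j)=1,\qquad \frac{1}{\mu_j}\nabla_{x_j}t(x)=\sigma x_j,\qquad j\in[s]\coloneqq\{1,\ldots,s\}.
\end{equation}
These equations arise when one looks for the tensor of rank one closest to $t$. Changing the sign of some $x_j$ gives another solution with the same $\sigma^2$, so we count singular vector tuples as points of $X\coloneqq\PP(V)^{\times s}$. Friedland and Ottaviani \cite{FO} showed that for a general $t$ their number is
\[
N\coloneqq s!\,\mu_1\cdots\mu_s.
\]
The Zariski closure of the set of all pairs $(t,\sigma^2)$ is a hypersurface in $S^\mu V\times\C$. Its reduced equation
\[
E(t,\lambda)=a_N(t)\lambda^N+\cdots+a_0(t)
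\]
is the {\em Euclidean Distance polynomial} \cite{OS} of the dual of the variety of tensors of rank one, written $\mathrm{EDpoly}_{X_\mu^\vee,t}(\lambda)$ in \cite{Sod21}. Both the count of the tuples and the degree of $E$ are proved again below.

The statement that $t$ has {\em $N$ singular values $\sigma_1,\ldots,\sigma_N$, counted with multiplicity}, has two natural meanings. The first is the one used in \cite{Sod21}, and we treat both.
\begin{enumerate}
\item[(a)] We have $a_N(t)\neq0$, and $\sigma_1^2,\ldots,\sigma_N^2$ are the roots of $E(t,\lambda)$.
\item[(b)] The multiplicities of the isolated solutions of \eqref{eq: singular}, taken up to signs, add up to $N$, and $\sigma_1,\ldots,\sigma_N$ are their singular values, repeated accordingly.
\end{enumerate}

Let $Q\subset\PP(V)$ be the pair of points where $q$ vanishes. For $J\subset[s]$, the set
\begin{equation}\label{eq: faces}
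\{x\in X\mid x_j\in Q\mbox{ for all }j\in J\}
\end{equation}
has $2^{|J|}$ components, which we call the {\em faces of type $J$}. Let $X_{\mu,J}\subset\PP(S^\mu V)$ be the image of \eqref{eq: faces} under the Segre-Veronese embedding $x\mapsto[x_1^{\mu_1}\otimes\cdots\otimes x_s^{\mu_s}]$. Its dual variety $X_{\mu,J}^\vee$ is the union of the duals of its components. We write $f_{\mu,J}$ for a reduced equation of $X_{\mu,J}^\vee$ if this variety has codimension one, and put $f_{\mu,J}=1$ if it does not. Finally, set $\mu_J\coloneqq\sum_{k\in J}\mu_k$.

\begin{thm*}[Sodomaco \cite{Sod21}]
For every partition $\mu$ of $d\ge1$, the scalar factors in the equations $f_{\mu,J}$ can be fixed so that the following holds. Whenever $t\in S^\mu V$ has $N$ singular values counted with multiplicity, in the sense of {\rm(a)} or of {\rm(b)}, we have
\begin{equation}\label{eq: main}
(\sigma_1\cdots\sigma_N)^2=\prod_{J\subset[s]}f_{\mu,J}(t)^{2-\mu_J},
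\end{equation}
and no factor with a negative exponent vanishes at $t$. A general $t$ satisfies both {\rm(a)} and {\rm(b)}.
\end{thm*}

As in \cite{Sod21}, other choices of the scalar factors change \eqref{eq: main} by a non-zero constant independent of $t$.

For binary forms, the extreme coefficients $a_0$ and $a_N$ go back to Li, Qi and Zhang \cite{LQZ}. Symmetric tensors in any dimension are treated in \cite{Sod18}; see also the thesis \cite{Sod20}. The proof of the Main Theorem in \cite{Sod21} first finds the possible factors of $a_0$ and $a_N$ by means of \cite{OS}. It then compares their exponents for different partitions through Oeding's work on symmetrizations \cite{O}. Finally it solves a linear system for the exponents, built from the symmetric case and from the degree formulas of \cite{FO,GKZ}.

Our proof uses none of these steps. In suitable coordinates $w_j,p,p_j$, the equations \eqref{eq: singular} become
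\[
2w_jp_j=\mu_jp\quad(j\in[s]),\qquad \sigma^2=\frac{p^2}{w_1^{\mu_1}\cdots w_s^{\mu_s}}.
\]
When a singular vector tuple reaches a face of type $J$ in a general way, $p$ and the $w_j$ with $j\in J$ all vanish to first order. So $\sigma^2$ has order $2-\mu_J$, which is the exponent in \eqref{eq: main}. Two textbook results, the formula for the divisor of a norm and the Biduality Theorem, carry this from one singular value to the product of all of them.

Several ingredients have precedents. Isotropic coordinates and the picture of the faces appear in \cite[Section 6]{Sod21}, in the study of $2\times2\times2$ tensors. The incidence variety below is a variant of the ED correspondence of \cite{DHOST}. Its equations are likelihood equations of a toric model, and the parameters for which solutions of such equations reach $p=0$ or the toric boundary are described, as a set, by Goertz, Sturmfels and Telen \cite[Section 2]{GST}. The role of the conormal varieties of the faces is modeled on the factorization of the principal $A$-determinant \cite[Chapter 10, Theorem 1.2]{GKZ}, and products over the solutions of a polynomial system are the subject of the Poisson formula for sparse resultants \cite{PS,DS}. None of these results enters the proof.

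In Section \ref{sec: equations} we derive the binomial equations, and in Section \ref{sec: divisor} we find the divisor of $\sigma^2$. Section \ref{sec: main} contains the proof of the Main Theorem. Section \ref{sec: 222} illustrates it in format $2\times2\times2$.

\section{Computation of the singular vector tuples in isotropic coordinates}\label{sec: equations}

Write $T\coloneqq S^\mu V$ and $m\coloneqq\dim T$. On the $j$-th copy of $V$ we use the coordinates
\[
u_j=x_{j,0}+\sqrt{-1}\,x_{j,1},\qquad v_j=x_{j,0}-\sqrt{-1}\,x_{j,1},
\]
so that $q(x_j)=u_jv_j$. Since $2x_j=\nabla q(x_j)$, the system \eqref{eq: singular} says that $u_jv_j=1$ and $2u_j\partial_{u_j}t=2v_j\partial_{v_j}t=\mu_j\sigma$. By Euler's identity $u_j\partial_{u_j}t+v_j\partial_{v_j}t=\mu_jt$, the latter equations amount to $\sigma=t(x)$ together with
\begin{equation}\label{eq: Z}
u_j\partial_{u_j}t-v_j\partial_{v_j}t=0,\qquad j\in[s].
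\end{equation}
These are $s$ forms of multidegree $\mu$ in $x$, so their vanishing makes sense on all of $X$.

\begin{definition}
Let $Z\subset T\times X$ be the zero set of \eqref{eq: Z}, and let $\pi\colon Z\to T$ be the projection, which is proper. Put
\[
X^\circ\coloneqq(\PP(V)\setminus Q)^{\times s},\qquad
\varphi(t,x)\coloneqq\frac{t(x)^2}{q(x_1)^{\mu_1}\cdots q(x_s)^{\mu_s}}.
\]
\end{definition}

The tuples with all $q(x_j)=1$ form an unramified cover of $X^\circ$. Hence the singular vector tuples of $t$ are the solutions of \eqref{eq: Z} in $X^\circ$, with the same multiplicities, and at each of them $\sigma^2$ is the value of the rational function $\varphi$.

We cover $X$ by $2^s$ {\em charts} $\C^s$, choosing for each $j$ either $(u_j,v_j)=(w_j,1)$ or $(u_j,v_j)=(1,w_j)$. Every chart contains $X^\circ=\{w_1\cdots w_s\neq0\}$. It meets exactly one face of each type $J$, in the set $\{w_j=0\mid j\in J\}$. In a chart, $t$ becomes a polynomial
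\[
p=c_0+c_1w_1+\cdots+c_sw_s+r(w),
\]
where $r$ collects the terms of total degree at least two. We set $p_j\coloneqq\partial p/\partial w_j$ and regard $p$ and the $p_j$ as functions of $(t,w)$.

\begin{lemma}\label{lem: coordinates}
The functions $w_1,\ldots,w_s,p,p_1,\ldots,p_s$ and the $m-s-1$ coefficients of $r$ form a system of coordinates on $T\times\C^s$. In these coordinates, $Z$ and $\varphi$ are given by
\begin{equation}\label{eq: binomials}
2w_jp_j=\mu_jp\quad(j\in[s]),\qquad\varphi=\frac{p^2}{w_1^{\mu_1}\cdots w_s^{\mu_s}}.
\end{equation}
\end{lemma}

\begin{proof}
The remaining coefficients of $t$ are recovered as $c_j=p_j-\partial r/\partial w_j$ and $c_0=p-r-\sum_jc_jw_j$. By Euler's identity, the two terms in \eqref{eq: Z} are $w_jp_j$ and $\mu_jp-w_jp_j$, in some order. Finally, $q(x_j)=w_j$.
\end{proof}

\section{On the zeros and poles of the squared singular value}\label{sec: divisor}

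For a face $F$ of type $J$, consider its {\em conormal variety}
\[
C_F\coloneqq\{(t,x)\in T\times F\mid t|_F\mbox{ and its first derivatives vanish at }x\}.
\]
In a chart meeting $F$, it is the coordinate subspace
\begin{equation}\label{eq: conormal}
p=0,\qquad w_j=0\quad(j\in J),\qquad p_k=0\quad(k\notin J).
\end{equation}
Thus $C_F$ is contained in $Z$. It is a vector bundle over $F$, irreducible of dimension $m-1$.

\begin{proposition}\label{pro: divisor}
The variety $Z$ is irreducible of dimension $m$, and the divisor of $\varphi$ on $Z$ is
\[
\dv\varphi=\sum_{J\subset[s]}(2-\mu_J)\sum_{F\text{ of type }J}[C_F].
\]
\end{proposition}

\begin{proof}
Let $Z^*\subset Z$ be the open set where $t(x)\neq0$. If $p\neq0$, then \eqref{eq: binomials} forces all $w_j$ and $p_j$ to be non-zero. So $Z^*$ lies over $X^\circ$, hence over every chart, and $\varphi$ has neither zeros nor poles on it. If $p=0$, then \eqref{eq: binomials} says that $w_j=0$ or $p_j=0$ for each $j$. So $Z\setminus Z^*$ is the union of the $C_F$.

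Fix a face $F$ of type $J$ and a chart meeting it. Over this chart, let $U\subset Z$ be the open set where $p_j\neq0$ for $j\in J$ and $w_k\neq0$ for $k\notin J$. It contains $Z^*$. On $U$ we can solve \eqref{eq: binomials}:
\begin{equation}\label{eq: solved}
w_j=\frac{\mu_jp}{2p_j}\quad(j\in J),\qquad p_k=\frac{\mu_kp}{2w_k}\quad(k\notin J).
\end{equation}
Therefore $U\cong\C\times(\C^*)^s\times\C^{m-s-1}$, with $p$ as first coordinate, and
\[
U\cap C_F=\{p=0\},\qquad Z^*=\{p\neq0\}.
\]
It follows that $Z^*$ is irreducible of dimension $m$. Its closure contains a non-empty open subset of each $C_F$, so it is all of $Z$. Finally, \eqref{eq: solved} gives
\[
\varphi=p^{2-\mu_J}\prod_{j\in J}\left(\frac{2p_j}{\mu_j}\right)^{\mu_j}\prod_{k\notin J}w_k^{-\mu_k}.
\]
Both products are units on $U$, so the order of $\varphi$ along $C_F$ is $2-\mu_J$.
\end{proof}

\begin{corollary}\label{cor: count}
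For a general $t$, the system \eqref{eq: Z} has exactly $N$ solutions in $X$. They are simple, lie in $X^\circ$ and satisfy $t(x)\neq0$. In particular, $\pi$ is surjective of degree $N$.
\end{corollary}

\begin{proof}
Since $\dim C_F<m$, a general fiber of $\pi$ is contained in $Z^*$. By \eqref{eq: solved}, the equations define $Z^*$ as a smooth scheme of dimension $m$. By generic smoothness, a general fiber is then finite and reduced. It is cut out in $(\PP^1)^s$ by $s$ forms of multidegree $\mu$. By B\'ezout's Theorem, its cardinality is the coefficient of $h_1\cdots h_s$ in $(\mu_1h_1+\cdots+\mu_sh_s)^s$, which is $N$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec: main}

We recall the two general results that we need. Let $\pi\colon Z\to T$ be any proper surjective morphism of irreducible complex varieties of the same dimension, and let $\Nm$ be the norm of the field extension $\C(T)\subset\C(Z)$. The value of $\Nm\psi$ at a general point $t$ is the product of the values of $\psi$ on $\pi^{-1}(t)$. For an irreducible subvariety $C\subset Z$ of codimension one, put $\pi_*[C]=\deg(\pi|_C)[\pi(C)]$ if $\pi(C)$ has codimension one, and $\pi_*[C]=0$ otherwise.

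\begin{theorem}[{\cite[Proposition 1.4]{F}}]\label{thm: norm}
For every non-zero $\psi\in\C(Z)$, we have $\dv(\Nm\psi)=\pi_*\dv\psi$.
\end{theorem}

\begin{theorem}[{Biduality, \cite[Chapter 1, Theorem 1.1]{GKZ}}]\label{thm: biduality}
Let $Y\subsetneq\PP^n$ be an irreducible complex projective variety. Then $(Y^\vee)^\vee=Y$. If $y\in Y$ and $H\in Y^\vee$ are smooth points, then $H$ is tangent to $Y$ at $y$ if and only if $y$, seen as a hyperplane, is tangent to $Y^\vee$ at $H$.
\end{theorem}

We return to the projection $\pi$ of Section \ref{sec: equations}.

\begin{proposition}\label{pro: general}
The polynomials $f_{\mu,J}$ are pairwise coprime, and they can be scaled so that
\begin{equation}\label{eq: norm}
\Nm\varphi=\prod_{J\subset[s]}f_{\mu,J}^{2-\mu_J}.
\end{equation}
In other words, the singular values of a general tensor satisfy \eqref{eq: main}.
\end{proposition}

\begin{proof}
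Identify each face $F$ with its image in $\PP(T)$. By definition, $\pi(C_F)$ is the cone over $F^\vee$. If $F^\vee$ is a hypersurface, then it has only one tangent hyperplane at each smooth point, so $\pi|_{C_F}$ has degree one by Theorem \ref{thm: biduality}. By the same theorem, different faces give different hypersurfaces, so the $f_{\mu,J}$ are pairwise coprime. The faces of type $J$ are permuted transitively by the exchanges $u_j\leftrightarrow v_j$, so either all their duals are hypersurfaces or none is. In both cases,
\begin{equation}\label{eq: pushforward}
\sum_{F\text{ of type }J}\pi_*[C_F]=\dv f_{\mu,J}.
\end{equation}
By Proposition \ref{pro: divisor} and Theorem \ref{thm: norm}, the two sides of \eqref{eq: norm} have the same divisor on the affine space $T$. Hence their ratio is a non-zero constant. As $\Nm\varphi$ is homogeneous of degree $2N>0$, some non-constant $f_{\mu,J}$ has a non-zero exponent, and rescaling it makes the ratio equal to one.
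\end{proof}

It remains to reach the special tensors allowed by (a) and (b). For (a), we check that the numerator and the denominator of \eqref{eq: norm},
\[
A\coloneqq\prod_{\mu_J<2}f_{\mu,J}^{2-\mu_J},\qquad B\coloneqq\prod_{\mu_J>2}f_{\mu,J}^{\mu_J-2},
\]
are the extreme coefficients of $E$.

\begin{proposition}\label{pro: extreme}
The polynomial $E$ has degree $N$ in $\lambda$. Up to a common scalar factor, $a_N=B$ and $a_0=(-1)^NA$.
\end{proposition}

\begin{proof}
Let $\chi(t,\lambda)=\prod_{i=1}^N(\lambda-\sigma_i^2)\in\C(T)[\lambda]$ be the characteristic polynomial of $\varphi$. For a fixed $\lambda\in\C$, the function $\lambda-\varphi$ is regular on $Z^*$, and it has order at least $\min(0,2-\mu_J)$ along $C_F$ when $F$ has type $J$. By Theorem \ref{thm: norm} and \eqref{eq: pushforward}, the function $B\Nm(\lambda-\varphi)=B\chi(\cdot,\lambda)$ has no poles on $T$, so it is a polynomial. Interpolating at $N+1$ values of $\lambda$, we see that $B\chi$ is a polynomial in $(t,\lambda)$. Its extreme coefficients are $B$ and $(-1)^NA$, which are coprime.

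Next, $\chi$ has distinct roots. Indeed, near a general $t$ the $N$ singular vector tuples are distinct holomorphic functions $w^{(i)}(t)$. By \eqref{eq: binomials}, the derivatives of $\varphi(t,w)$ in $w$ vanish at $w=w^{(i)}(t)$. The chain rule then gives, at this point,
\[
\frac{\partial\sigma_i^2}{\partial c_0}=\frac{2p}{w_1^{\mu_1}\cdots w_s^{\mu_s}}\neq0,\qquad
\frac{\partial\sigma_i^2}{\partial c_j}=w_j^{(i)}\,\frac{\partial\sigma_i^2}{\partial c_0}\quad(j\in[s]).
\]
So the function $\sigma_i^2$ determines $w^{(i)}$.

Being a power of the minimal polynomial of $\varphi$, the polynomial $\chi$ is therefore irreducible over $\C(T)$. By Gauss's Lemma, $B\chi$ is irreducible. It vanishes on the image of $(\pi,\varphi)$, whose closure has dimension $m$ and is the hypersurface $E=0$. Hence $E$ is a scalar multiple of $B\chi$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Scale the $f_{\mu,J}$ as in Proposition \ref{pro: general}. A general tensor satisfies (a) by Proposition \ref{pro: extreme} and (b) by Corollary \ref{cor: count}.

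If $t$ satisfies (a), then by Proposition \ref{pro: extreme} we have $B(t)\neq0$, and the product of the roots of $E(t,\lambda)$ is $A(t)/B(t)$. This is \eqref{eq: main}.

Now let $t$ satisfy (b). We use conservation of number \cite[Chapter 5, Section 2]{GH}: under a small perturbation of $s$ holomorphic equations in $s$ unknowns, an isolated solution of multiplicity $e$ splits into $e$ nearby solutions, counted with multiplicity. A general tensor $t'$ has only $N$ solutions of \eqref{eq: Z} in $X$. So, as $t'\to t$, all of them converge to the given solutions for $t$, each limit being reached as many times as its multiplicity. Since $Z$ is irreducible, the union of the general fibers of $\pi$ is dense in $Z$ for the Euclidean topology. Therefore $\pi^{-1}(t)$ consists of the given solutions alone. These lie in $X^\circ$, so $t\notin\pi(C_F)$ for every face $F\neq X$. Thus $f_{\mu,J}(t)\neq0$ for all $J\neq\emptyset$, and \eqref{eq: main} for $t$ is the limit of \eqref{eq: main} for $t'$.
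\end{proof}

\section{The factors in the case $d=3$}\label{sec: 222}

Let $\mu=(1,1,1)$, and place the eight coefficients $b=(b_{ijk})$ of $t$ in the coordinates $u_j,v_j$ at the vertices of a cube. Restricting $t$ to a face of $X$ keeps the coefficients on the corresponding face of the cube.

The whole cube contributes the hyperdeterminant $\mathrm{Det}(b)$, with exponent $2$. Each of the six squares contributes the determinant of a $2\times2$ slice $M_l$ of $b$, with exponent $1$. The twelve edges contribute nothing. Each vertex contributes its coefficient, with exponent $-1$. Hence, for a non-zero constant $\kappa$,
\[
(\sigma_1\cdots\sigma_6)^2=\kappa\,\frac{\mathrm{Det}(b)^2\,\prod_{l=1}^6\det M_l}{\prod_{i,j,k}b_{ijk}}.
\]
The right-hand side has degree $8+12-8=12$, as it should, and agrees with the coefficients computed in \cite[Section 6]{Sod21}.

\end{document}
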